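\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\RE}{\operatorname{Re}}

\title{Stable coexistence of arbitrarily many species in the Shigesada-Kawasaki-Teramoto competition model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the coexistence problem for the Shigesada-Kawasaki-Teramoto cross-diffusion model with $n$ competing species in a homogeneous habitat, which is an interval or a rectangular box of any dimension. For every $n$, all positive growth rates and every positive competition matrix whose least normalized inter-specific coefficient differs from one, we prove that there is an open set of diffusion coefficients for which all species coexist in an exponentially stable steady state. In particular, the competitive exclusion principle fails for any number of species in Volterra's model with a single resource. If some species can be invaded by all the others, we further show that every Lotka-Volterra system of dimension $n-2$ is realized, up to an arbitrarily small error, on a locally attracting manifold of the one-dimensional model. In the proof, two species form a stable transition layer, obtained from a shadow system, and the other species are added by a Lyapunov-Schmidt reduction at a zero eigenvalue of multiplicity $n-2$.
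\end{abstract}

\section{Introduction}
This paper deals with the following system for $n\ge2$ competing species whose rates of dispersal depend on the local densities:
\begin{equation}\label{SKT}
\begin{cases}
\partial_tu_i=\Delta[\,p_i(\bu)u_i\,]+u_i\,r_i(\bu)&\mbox{in }\Omega\times(0,\infty),\\
\partial_\nu u_i=0&\mbox{on }\partial\Omega\times(0,\infty),
\end{cases}
\qquad i=1,\dots,n,
\end{equation}
where $\bu=(u_1,\dots,u_n)$ and
\[
p_i(\bu)=d_i+\sum_{j=1}^n\alpha_{ij}u_j,\qquad
r_i(\bu)=a_i\Bigl(1-\sum_{j=1}^nc_{ij}u_j\Bigr).
\]
The habitat is a box $\Omega=(0,l_1)\times\dots\times(0,l_N)$, $N\ge1$, with outer normal $\nu$. The growth rates $a_i$ and the competition coefficients $c_{ij}$ are positive constants. Each density is measured in units of its carrying capacity, so that $c_{ii}=1$; thus $c_{ij}<1$ means that species $i$ can invade the monoculture of species $j$. The constants $d_i>0$, $\alpha_{ii}\ge0$ and $\alpha_{ij}\ge0$ $(i\ne j)$ are the coefficients of random diffusion, self-diffusion and cross-diffusion. A steady state with all components positive on $\overline\Omega$ is called a \emph{coexistence state}.

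Shigesada, Kawasaki and Teramoto \cite{SKT} introduced the model for $n=2$ and $N=1$, to explain how similar species can live together by avoiding each other. We call \eqref{SKT} the SKT model. It leads to the following \emph{coexistence problem}: for which kinetics $(a_i,c_{ij})$ can dispersal of this kind produce a stable coexistence state?

The classical test case is Volterra's model \cite{Vo} of competition for one resource,
\begin{equation}\label{Volterra}
r_i=\frac{a_i}{K_i}(K_i-S),\qquad S=\sum_jK_ju_j,\qquad\mbox{that is,}\quad c_{ij}=\frac{K_j}{K_i}.
\end{equation}
Without diffusion, only the species with the largest $K_i$ survive. This is the origin of the competitive exclusion principle; see \cite{Le,MA} for its scope. A standard integration shows that random diffusion and self-diffusion do not help.

\begin{prop}\label{excl}
Assume \eqref{Volterra}, with the $K_i$ not all equal. If $\alpha_{ij}=0$ for all $i\ne j$, then \eqref{SKT} has no coexistence state.
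\end{prop}

Indeed, let $K_1=\max K_i$. Dividing the first equation by $u_1$ and integrating gives $\int(K_1-S)\le0$. Hence $\int S(K_1-S)=K_1\int(K_1-S)-\int(K_1-S)^2\le0$. But the identities $\int u_i(K_i-S)=0$ give $\int S(K_1-S)=\sum K_i(K_1-K_i)\int u_i>0$.

For two species the coexistence problem has a long history. With random diffusion alone, nonconstant steady states in a convex habitat are unstable \cite{KiW}. Mimura and Kawasaki \cite{MK} found patterns that bifurcate from the constant state under cross-diffusion. Mimura, Nishiura, Tesei and Tsujikawa \cite{MNTT} constructed steady states with layers, and Kan-on \cite{Ka1} analyzed their stability. Lou and Ni \cite{LN1,LN2} gave general existence and nonexistence results and derived the limiting (shadow) systems for one large cross-diffusion coefficient. Stable steady states near an eigenvalue of the Laplacian were obtained from these systems in \cite{NWX,LNY}, and unstable ones in \cite{KW}. The limit in which both cross-diffusion coefficients are large was studied in \cite{Ka2,Ku}, and numerical bifurcation diagrams can be found in \cite{BKS}.

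Much less is known for $n\ge3$. Lou, Mart\'{\i}nez and Ni \cite{LMN} proved that cross-diffusion creates nonconstant steady states in certain systems of three species. For general $n$, Chen, Daus and J\"ungel \cite{CDJ} constructed global weak solutions. Recently Garcia Lorenzana, Seara and Vitelli \cite{GSV} studied a related model with random inter-specific taxis by simulation and mean-field theory. They observed that self-generated patterns support many more species than a well-mixed habitat does. We know of no theorem that gives stable coexistence in \eqref{SKT} for an arbitrary number of species when the kinetics predicts exclusion, even in the case \eqref{Volterra}.

In this paper we solve the coexistence problem in a box for every $n$, under the sole condition
\begin{equation}\label{H}
\min_{i\ne j}c_{ij}\ne1.
\end{equation}
The answer is that stable coexistence is always possible. The kinetics need not have a positive equilibrium, or any stable equilibrium. Condition \eqref{H} holds in particular if all single-species equilibria are hyperbolic.

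\section{Setting of the problem and the main theorems}

Fix $p>\max\{N,2\}$, and let $X$ be the space of functions in $W^{2,p}(\Omega)^n$ that satisfy the Neumann condition. The right-hand side of \eqref{SKT} is a quadratic map from $X$ to $L^p(\Omega)^n$. For $\bu\ge0$ the diffusion matrix $\operatorname{diag}(p_i)+\operatorname{diag}(u_i)(\alpha_{ij})$ has the same eigenvalues as $\operatorname{diag}(p_i)+(\alpha_{ij})\operatorname{diag}(u_i)$. By Gershgorin's theorem their real parts are at least $\min d_i$. Hence the linearization at a nonnegative steady state is sectorial and has compact resolvent (see \cite{Am}; even reflection reduces the box to a torus).

We call a steady state \emph{stable} if all eigenvalues of the linearization have negative real part. It is then exponentially asymptotically stable in $X$ \cite[Theorem 9.1.2]{Lu}. By the implicit function theorem and upper semicontinuity of the spectrum, a stable coexistence state persists and stays stable under small changes of the coefficients.

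Since the diffusion coefficients are at our disposal, we may dilate $\Omega$ so that its first side has any prescribed length $L$. Our steady states depend only on $x=x_1\in[0,L]$. A prime denotes $d/dx$, and $\av{\,\cdot\,}$ denotes the mean over $(0,L)$. After relabeling the species, \eqref{H} leaves two cases:
\[
\mbox{Case I: }\ c_{12}<1;\qquad\qquad\mbox{Case II: }\ c_{ij}>1\ \mbox{ for all }i\ne j.
\]

We first consider species $1$ and $2$ alone. Write $U=(u,v)=(u_1,u_2)$, $r_k(U)=r_k(u,v,0,\dots,0)$ and $F(U)=(ur_1,vr_2)$. We choose their diffusion so that
\begin{equation}\label{pair}
U_t=\Delta[\,P(U)+\Lambda\chi(U)e\,]+F(U),
\end{equation}
where $\Lambda$ is large and, with positive constants $\theta,\beta,\gamma,d$,
\begin{equation}\label{data}
\begin{array}{lllll}
\mbox{I:}&\chi=(\theta+v)u,&P=(0,\,v+\beta uv),&e=(1,0),&e^\perp=(0,1);\\[1mm]
\mbox{II:}&\chi=uv,&P=(du+\beta u^2,\,v),&e=(1,1/\gamma),&e^\perp=(1,-\gamma).
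\end{array}
\end{equation}
In both cases \eqref{pair} is of the form \eqref{SKT}. Set
\[
\tau=\chi(U),\quad m=e^\perp\cdot U,\quad w=e^\perp\cdot P(U),\quad g=e^\perp\cdot F(U),\quad f=u\,r_1(U).
\]
We have $e\cdot\nabla\chi>0$, and $dw/dm>0$ along each level curve of $\chi$. So $(w,\tau)$ are coordinates in the open quadrant, and in Case I also near the positive $u$-axis. Subscripts $w$ and $\tau$ denote partial derivatives in these coordinates.

The shadow system, obtained formally as $\Lambda\to\infty$, is
\[
\tau=\tau(t),\qquad m_t=\Delta w+g,\qquad\frac{d}{dt}\int_\Omega u=\int_\Omega f .
\]
By a \emph{front} we mean a steady state of it with $w$ increasing in $x$:
\begin{equation}\label{front}
w''+g(w,\tau)=0,\qquad w'(0)=w'(L)=0,\qquad\av{f(w,\tau)}=0 .
\end{equation}
Its eigenvalue problem, for a function $\hat w$ with $\partial_\nu\hat w=0$ and a constant $\hat\tau$, is
\begin{equation}\label{EP}
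\begin{cases}
\lambda(m_w\hat w+m_\tau\hat\tau)=\Delta\hat w+g_w\hat w+g_\tau\hat\tau\quad\mbox{in }\Omega,\\[1mm]
\displaystyle\int_\Omega\bigl[(\lambda u_w-f_w)\hat w+(\lambda u_\tau-f_\tau)\hat\tau\bigr]=0 .
\end{cases}
\end{equation}

Our fronts consist of two plateaus and a layer between them. At some point of the layer both $u$ and $v$ are small, so every other species can grow there. A species that grows on neither plateau is kept alive in the layer and is limited by its self-diffusion. A species that can grow on a plateau is harder to control, because its self-diffusion turns out to be destabilizing. We let it avoid $v$, which drives it into a region overcrowded by $u$, and we let $u$ avoid it. The main point is that this last effect harms \emph{all} species of this kind, while avoidance among them always helps. The two effects together let us prescribe their interaction matrix.

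The rest of the paper is arranged as follows. Fronts are constructed in Section 3. Their stability and their response to a perturbation are studied in Section 4. In Section 5 we pass to finite $\Lambda$, add the remaining species and prove the following theorems.

\begin{thm}\label{main}
Let $n\ge2$ and $N\ge1$, and let $a_i,c_{ij}>0$ satisfy \eqref{H}. Then there is a nonempty open set of coefficients $(d_i,\alpha_{ij})\in(0,\infty)^{n+n^2}$ for which \eqref{SKT} has a stable nonconstant coexistence state.

If there is an index $j$ with $c_{ij}<1$ for all $i\ne j$, then a stable coexistence state also exists for some coefficients with $\alpha_{11}=\dots=\alpha_{nn}=0$.
\end{thm}

\begin{thm}\label{dyn}
Let $n\ge3$ and $N=1$, and assume that $c_{i2}<1$ for all $i\ne2$. Let $R>0$ and real numbers $\mu_k$, $G_{kl}$ $(3\le k,l\le n)$ be given. Then for every small $\eta>0$ there are coefficients $(d_i,\alpha_{ij})$ for which \eqref{SKT} has a locally invariant, locally exponentially attracting manifold
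\[
(u_1,u_2)=U^*(x)+O(\eta),\qquad u_k=\eta Z_k\rho_k(x)+O(\eta^2)\quad(k\ge3),
\]
parameterized by $Z\in\mathbb R^{n-2}$ with $|Z|<R$. Here $U^*$ and $\rho_k$ are positive and independent of $\eta$. The flow on this manifold is
\begin{equation}\label{LV}
\frac1\eta\frac{dZ_k}{dt}=Z_k\Bigl(\mu_k+\sum_{l=3}^nG_{kl}Z_l\Bigr)+O(\eta),
\end{equation}
where the error is measured in the $C^1$ norm.
\end{thm}

Hyperbolic equilibria, periodic orbits and horseshoes persist under $C^1$-small perturbations. So each of these that occurs in the open orthant for some Lotka-Volterra system of dimension $n-2$ occurs among the positive solutions of \eqref{SKT}. Lotka-Volterra systems of dimension three or more have stable hyperbolic cycles, created by Hopf bifurcation \cite{CPC,HS}. In contrast with Proposition \ref{excl}, we obtain the following.

\begin{cor}
In Volterra's model \eqref{Volterra}, with any $n\ge2$ and the $K_i$ not all equal, there is a stable coexistence state for an open set of diffusion coefficients. If the least $K_i$ is attained only once, no self-diffusion is needed for stable coexistence. If in addition $N=1$ and $n\ge5$, then for other diffusion coefficients all species coexist on a stable periodic orbit.
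\end{cor}

\begin{remark}
The stability obtained here is local, and the species $3,\dots,n$ have small densities. We give no explicit bounds on the diffusion coefficients. Habitats other than boxes, and the borderline case $\min_{i\ne j}c_{ij}=1$, are not treated.
\end{remark}

\begin{remark}
The shadow limits in Cases I and II are variants of those in \cite{MNTT,LN2} and \cite{Ka2,Ku}, respectively. The separation of the critical eigenfunction in Section 4 follows the method of Nishiura and Fujii \cite{NF}; see also \cite{Ka1}. A Lyapunov-Schmidt reduction on a kernel of dimension greater than one, with the small eigenvalues rescaled by the bifurcation parameter, was used for the SKT model by Kuto and Wu \cite{KW}. We use a reduction of this type in Section 5.3. Theorem \ref{dyn} is a realization result in the spirit of Smale \cite{Sm} and Pol\'a\v{c}ik \cite{Po}, but here the reaction terms are fixed in advance.
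\end{remark}

\section{Existence of fronts for the shadow system}

We construct a sequence of fronts with $L\to\infty$. The letters $c,C$ denote positive constants that are independent of the member of the sequence, and $A\asymp B$ means $cB\le A\le CB$. In Case I, $\tau$ and $\theta$ are fixed before $L$, and the constants may depend on them. In Case II, $\tau\to0$ along the sequence.

\subsection{Monotone solutions of a bistable equation}
Suppose that $g=g(\cdot,\tau)$ has zeros $w_-<w_0<w_+$ with $|w_\pm-w_0|\asymp1$, and that
\begin{equation}\label{bist}
\frac{g(w)}{(w-w_-)(w-w_0)(w_+-w)}\asymp1\qquad\mbox{on }(w_-,w_+)\setminus\{w_0\}.
\end{equation}

\begin{lem}\label{prof}
Let $w_l-w_->0$ and $w_+-w_r>0$ be small, and suppose that $\int_{w_l}^{w_r}g\,dw=0$. Then for some $L$ the equation $w''+g=0$ has a solution that increases from $w_l$ to $w_r$ on $[0,L]$, with $w'(0)=w'(L)=0$. Define $x_0$ by $w(x_0)=w_0$, and put $L_-=x_0$, $L_+=L-x_0$. Then
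\begin{gather}
L_-\asymp|\log(w_l-w_-)|,\qquad L_+\asymp|\log(w_+-w_r)|,\nonumber\\
|w(x)-w_\pm|+w'(x)\le Ce^{-c|x-x_0|}\qquad\mbox{for }\pm(x-x_0)\ge0.\label{decay}
\end{gather}
As $L_\pm\to\infty$, the derivative $w'$ is bounded away from zero wherever $w$ stays at a fixed distance from $w_\pm$.
\end{lem}

\begin{proof}
The solution is defined by $w'^2=-2\int_{w_l}^wg$. Put $z=w-w_-$, $z_l=w_l-w_-$ and $z_0=w_0-w_-$. By \eqref{bist}, $w'^2\asymp z^2-z_l^2$ on $[0,x_0]$. Hence
\[
x_0-x\asymp\int_z^{z_0}\frac{d\zeta}{\sqrt{\zeta^2-z_l^2}},
\]
and the integral lies between $\log(z_0/z)$ and $\log(2z_0/z)$. This gives all assertions on $[0,x_0]$. The interval $[x_0,L]$ is treated in the same way.
\end{proof}

Let $U_\pm$ be the points with coordinates $(w_\pm,\tau)$. For a function $h$ of $U$ we write
\[
h_\pm=h(U_\pm),\qquad[h]=h_+-h_-,\qquad h^\flat(x)=h_\pm\ \mbox{ for }\pm(x-x_0)>0.
\]
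We also put
\[
\ell_\pm=\frac{L_\pm}{L},\qquad M=\int_{w_-}^{w_+}g_\tau\,dw .
\]

The points $U_\pm$ do not depend on $\beta$. Given large numbers $T_\pm$, we take as end points in Lemma \ref{prof} the points of the curve $\chi=\tau$ at which $m=m_-+e^{-T_-}$ and $m=m_+-e^{-T_+}$. Since $w$ is affine in $\beta$, the condition $\int g\,dw=0$ is a linear equation for $\beta$. In both cases below it has a unique solution, which is positive and continuous in $T_\pm$. Then $L_\pm\asymp T_\pm$, and $\int_0^Lf\,dx$ is continuous in $T_\pm$. To obtain a front it remains to make this integral vanish.

\subsection{Case I}
We take $\tau$ small, and then $\theta$ small depending on $\tau$. Finitely many smallness conditions will be imposed here and in Section 4. On the curve $\chi=\tau$, with $q=uv$,
\begin{equation}\label{caseI}
u=\frac{\tau}{\theta+v},\quad q=\frac{\tau v}{\theta+v},\quad w=v+\beta q,\quad g=a_2\bigl(v(1-v)-c_{21}q\bigr).
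\end{equation}
For $\theta<c_{21}\tau<1/4$, the zeros of $g$ are $v=0$ and the two roots in $(0,1)$ of $(1-v)(\theta+v)=c_{21}\tau$. They are simple, and \eqref{bist} holds. We have $U_-=(\tau/\theta,0)$. The point $U_+$ lies on the line $r_2=0$ and has a limit $U_+^0=(u_+^0,v_+^0)$ as $\theta\to0$. Moreover $u_+^0v_+^0=\tau$, and $U_+^0\to(0,1)$ as $\tau\to0$. Since $c_{12}<1$, it follows that $f_-<0<f_+$.

As $\theta\to0$,
\[
\int_0^{v_+}g\,dv\to a_2\int_0^{v_+^0}\bigl(v(1-v)-c_{21}\tau\bigr)dv>0,\qquad
\int_0^{v_+}g\,q_v\,dv\to-\frac{a_2c_{21}\tau^2}{2}.
\]
So $\int_{w_-}^{w_+}g\,dw=0$ holds for a unique $\beta=\beta^\infty>0$, and $\beta^\infty$ has a finite limit $\beta^0>0$ as $\theta\to0$. The value of $\beta$ chosen in Section 3.1 tends to $\beta^\infty$ as $T_\pm\to\infty$.

If $q$ depends on a parameter $s$, the derivative of $g$ at fixed $w$ is $g_s|_w=g_s|_v-g_v\,w_s|_v/w_v$. Thus the last two formulas in \eqref{caseI} give
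\begin{equation}\label{Ms}
\int_{w_-}^{w_+}g_s|_w\,dw=-a_2\int_0^{v_+}q_s\,\bigl(c_{21}+\beta(1-2v)\bigr)\,dv .
\end{equation}
For $s=\tau$ we have $q_s=v/(\theta+v)$. Hence, for $\beta=\beta^\infty$,
\begin{equation}\label{MI}
M\to-a_2v_+^0\bigl(c_{21}+\beta^0(1-v_+^0)\bigr)<0\qquad\mbox{as }\theta\to0 .
\end{equation}

By avoiding finitely many values of $\tau$, we may assume that each $r_k$, $k\ge3$, either is nonzero at $U_+^0$ or vanishes on the whole line $r_2=0$. Define
\[
J=\{k\ge3:\ r_k(U_+^0)>0\}.
\]
For small $\theta$ we then have $r_k(U_-)<0$ for all $k\ge3$, while $r_k(U_+)>0$ exactly when $k\in J$.

\begin{prop}\label{exI}
In Case I there is a sequence of fronts with $L\to\infty$, $\beta\to\beta^\infty$ and $\ell_\pm\to\ell_\pm^\infty>0$, where
\begin{equation}\label{bal}
\ell_-^\infty f_-+\ell_+^\infty f_+=0 .
\end{equation}
For large $L$ we have $[f]M\le-c$, and
\begin{equation}\label{edge}
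\av{r_k(U)}<0<\max_{[0,L]}r_k(U)\qquad\mbox{for }k\ge3,\ k\notin J .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{decay}, every smooth $h$ satisfies
\begin{equation}\label{mean}
\int_0^Lh\,dx=L_-h_-+L_+h_++O(1).
\end{equation}
So for large $T_\pm$ the integral of $f$ is negative if $T_+/T_-$ is a small constant, and positive if it is a large constant. The intermediate value theorem gives fronts with $T_-\asymp T_+\to\infty$. Then \eqref{mean} gives \eqref{bal} and the first inequality in \eqref{edge}. The front passes through $v=\sqrt\tau$. There $u<\sqrt\tau$, so all $r_k$ are positive if $\tau$ is small. The sign of $[f]M$ follows from \eqref{MI}.
\end{proof}

\subsection{Case II}
Here we put $J=\emptyset$. Fix $d\in(0,a_1/a_2)$, and then $\gamma$ so large that
\begin{equation}\label{gamma}
\beta^\infty:=\frac{\gamma^2a_2}{a_1}-d>0,\qquad\gamma a_2(c_{21}-1)>a_1(c_{12}-1).
\end{equation}
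Let $\beta$ be near $\beta^\infty$. On the curve $uv=\tau$ we have $w=du+\beta u^2-\gamma v$ and
\begin{align*}
f&=a_1u(1-u)-a_1c_{12}\tau,\\
g&=a_1u(1-u)-\gamma a_2v(1-v)+(\gamma a_2c_{21}-a_1c_{12})\tau .
\end{align*}
Put $D=\gamma v+(d+2\beta u)u$, so that $D\asymp u+v$ on bounded sets. Then
\begin{equation}\label{der}
u_w=\frac uD,\qquad v_w=-\frac vD,\qquad u_\tau=\frac\gamma D,\qquad v_\tau=\frac{d+2\beta u}{D}.
\end{equation}

\begin{prop}\label{exII}
In Case II, for every small $\tau>0$ there is a front with $L_\pm\asymp1/\tau$, and $\beta\to\beta^\infty$ as $\tau\to0$. It satisfies $[f]M\le-c/L$ and \eqref{edge}.
\end{prop}

\begin{proof}
By \eqref{der}, $g_w=\bigl(a_1u(1-2u)+\gamma a_2v(1-2v)\bigr)/D$. Thus $g_w\asymp1$ where $u,v\le1/4$. The rest of the curve converges smoothly to parts of the two axes as $\tau\to0$. So \eqref{bist} holds uniformly in $\tau$, the middle zero tends to the origin, and $v_-=1+O(\tau)$, $u_+=1+O(\tau)$. Using $f=ur_1$ at $U_-$ and $f=\gamma vr_2$ at $U_+$, we find
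\begin{equation}\label{fpm}
f_-=-a_1(c_{12}-1)\tau+O(\tau^2),\qquad f_+=-\gamma a_2(c_{21}-1)\tau+O(\tau^2).
\end{equation}

Take $T_-=T_+=T\ge\tau^{-1/2}$. As $\tau\to0$, the integral $\int g\,dw$ between the end points tends to $\bigl(a_1(d+\beta)-\gamma^2a_2\bigr)/6$. Hence it vanishes for a unique $\beta$, and $\beta\to\beta^\infty$ uniformly in $T$.

For $x<x_0$ we have $f-f_-=a_1(u-u_-)(1-u-u_-)\ge0$. For $x>x_0$,
\[
f-f_+=a_1(u_+-u)(u+u_+-1)\ge-C\tau(u_+-u).
\]
Also $f-f_+\ge c$ on the interval where $1/3\le u\le2/3$, whose length is at least $c$. Since $u_w$ is bounded, \eqref{decay} now gives $\int_0^L(f-f^\flat)\,dx\asymp1$. On the other hand, $-\int_0^Lf^\flat dx\asymp\tau T$ by \eqref{fpm}. So $\int_0^Lf\,dx$ vanishes for some $T\asymp1/\tau$.

By \eqref{gamma} and \eqref{fpm}, $[f]\le-c\tau$. Along the curve $dw=(D/u)\,du$, so \eqref{der} gives
\[
M=\gamma\int_{u_-}^{u_+}\bigl(a_1-a_2d+O(u+v)\bigr)\frac{du}{u}+O(1)=\gamma(a_1-a_2d)\log\frac1\tau+O(1).
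\]
Thus $[f]M\le-c/L$. Finally,
\[
\av{r_k}=a_k\bigl(\ell_-(1-c_{k2})+\ell_+(1-c_{k1})\bigr)+o(1)<0,
\]
and $r_k>0$ at the point where $u=v=\sqrt\tau$.
\end{proof}

\section{Stability of the fronts for the shadow system}

\subsection{The eigenvalue problem}
We treat the two cases together. In this section $\|\cdot\|$ is the norm of $L^2(0,L)$. For $\RE\lambda\ge0$ define
\begin{gather*}
Y_\pm=\Bigl(\frac{g_\tau-\lambda m_\tau}{\lambda m_w-g_w}\Bigr)_\pm,\qquad
E_\pm=(\lambda u_\tau-f_\tau)_\pm+(\lambda u_w-f_w)_\pm Y_\pm,\\
E(\lambda)=\ell_-E_-+\ell_+E_+ .
\end{gather*}
All estimates below are uniform in $\RE\lambda\ge0$.

\begin{lem}\label{coef}
Along the sequences of Propositions \ref{exI} and \ref{exII}, the following hold for large $L$.

{\rm(i)} The functions $m_w,g_w,u_w,f_w$ are bounded, $m_w\ge c$, and $g_w\le-c$ for $|x-x_0|\ge C$.

{\rm(ii)} Let $h$ be a first derivative of $m$, $g$, $u$ or $f$ with respect to $w$ or $\tau$. Then $h$ is bounded near $w_\pm$, and
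\[
\|h-h^\flat\|+\int_{w_-}^{w_+}|h|\,dw=o(\sqrt L).
\]

{\rm(iii)} The quantities $Y_\pm$ and $E(\lambda)/(1+\lambda)$ are bounded, and $\RE\dfrac{E(\lambda)}{1+\lambda}\ge c$.
\end{lem}

\begin{proof}
In Case I, (i) and (ii) follow from \eqref{bist}, \eqref{decay} and smoothness. In Case II, (i) follows from \eqref{bist}, \eqref{decay} and \eqref{der}. For (ii), note that $h$ is bounded and uniformly Lipschitz in $w$ on the two arcs where $\max\{u,v\}\ge1/2$. These arcs contribute $O(1)$ by \eqref{decay}. On the remaining arc,
\[
w'\ge c,\qquad|h|\le\frac{C}{u+v}\le\frac{C}{\sqrt{w^2+\tau}} .
\]
So this arc contributes $O(\tau^{-1/4})=O(L^{1/4})$.

The boundedness in (iii) follows from (i) and (ii). For the lower bound we use
\begin{equation}\label{AB}
\RE\frac{A\lambda+B}{1+\lambda}\ge\min\{A,B\}\qquad(A,B>0,\ \RE\lambda\ge0).
\end{equation}
At $U_\pm$, the vector $y=U_\tau+Y_\pm U_w$ is the unique solution of
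\[
\nabla\chi\cdot y=1,\qquad e^\perp\cdot(\lambda-DF)y=0,
\]
and it satisfies $(\lambda-DF)y=E_\pm e$. In particular, $E_\pm$ does not depend on $P$.

In Case II, \eqref{der} shows that $y$ is bounded, that $y_1\to1$ at $U_-\to(0,1)$, and that $y_2\to1$ at $U_+\to(1,0)$. The first and second components of $(\lambda-DF)y=E_\pm e$ give, respectively,
\begin{align*}
E_-&=\lambda+a_1(c_{12}-1)+o(1+|\lambda|),\\
E_+&=\gamma\bigl(\lambda+a_2(c_{21}-1)\bigr)+o(1+|\lambda|).
\end{align*}
Now \eqref{AB} applies.

In Case I we may compute $E_\pm$ with $\beta=0$, that is, with $w=v$. Put $r=a_1(1-c_{12})>0$. At $(v,\tau,\theta)=(1,0,0)$ we have $u_\tau=1$, $f_\tau=r$, $u_v=f_v=0$ and $g_v=-a_2$. So $E_+=\lambda-r+o(1+|\lambda|)$ as $\tau,\theta\to0$. At $U_-$ we have $y=(1/\theta,0)$ and $E_-=(\lambda-a_1+2a_1u_-)/\theta$. By \eqref{bal} and $\theta u_-=\tau$,
\[
\ell_-^\infty E_-=\ell_+^\infty\,\frac{f_+}{\tau}\cdot\frac{\lambda-a_1+2a_1u_-}{a_1(u_--1)} .
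\]
Let $\theta\to0$ and then $\tau\to0$. Then $u_-\to\infty$, $\ell_+^\infty\to1$ and $f_+/\tau\to r$. Therefore
\[
\ell_-^\infty E_-+\ell_+^\infty E_+=\lambda+r+o(1+|\lambda|).
\]
We fix $\tau$ and $\theta$ so small that the error is at most $\frac12\min\{1,r\}|1+\lambda|$. Since $\ell_\pm\to\ell_\pm^\infty$, \eqref{AB} gives (iii).
\end{proof}

Let $\sigma_0>\sigma_1>\cdots$ be the Neumann eigenvalues of $\varphi''+g_w\varphi=\sigma m_w\varphi$ on $(0,L)$. Normalize the eigenfunctions by $\int m_w\varphi_j^2=1$ and $\varphi_0>0$. Put $b=(\int m_ww'^2)^{-1/2}$; then $b\asymp1$ by Lemma \ref{prof}. Define
\[
\mathcal R(\lambda)h=\sum_{j\ge1}\frac{\varphi_j}{\lambda-\sigma_j}\int_0^Lh\varphi_j\,dx .
\]

\begin{lem}\label{gap}
For large $L$ we have $\sigma_1\le-c$ and $|\sigma_0|+\|\varphi_0-bw'\|\le Ce^{-cL}$. Moreover,
\begin{equation}\label{res}
\|\mathcal R(\lambda)(g_\tau-\lambda m_\tau)-Y^\flat\|=o(\sqrt L).
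\end{equation}
\end{lem}

\begin{proof}
Suppose that $\sigma_1\ge-o(1)$ along a subsequence. Choose $\varphi$ in the span of $\varphi_0$ and $\varphi_1$ with $\varphi(x_0)=0$ and $\|\varphi\|=1$. Then $\int(\varphi'^2-g_w\varphi^2)\le o(1)$. By Lemma \ref{coef}(i), $\varphi$ is bounded in $H^1$, and $\int_{|x-x_0|\le C}\varphi^2\ge c$.

Translate $x_0$ to the origin and pass to a subsequence. Then, locally, $g_w\to V$ weakly-$*$ in $L^\infty$, $w'\to\xi$ in $C^1$, and $\varphi\to\varphi_\infty$ uniformly and weakly in $H^1$. We have $\xi''+V\xi=0$, $\xi\ge0$ and $\xi(0)>0$, so $\xi>0$ on $\mathbb R$. Also $0\ne\varphi_\infty\in H^1(\mathbb R)$, and
\[
\int_{\mathbb R}\xi^2\bigl((\varphi_\infty/\xi)'\bigr)^2\le\int_{\mathbb R}(\varphi_\infty'^2-V\varphi_\infty^2)\le0 .
\]
The first inequality is an identity for compactly supported functions, and extends by density and Fatou's lemma. The second follows by lower semicontinuity, because $g_w<0$ outside a fixed interval. So $\varphi_\infty$ is a nonzero multiple of $\xi$, which contradicts $\varphi_\infty(0)=0$. Hence $\sigma_1\le-c$.

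The function $w'$ solves $(w')''+g_ww'=0$, and its derivative is $O(e^{-cL})$ at $x=0$ and $x=L$. A correction of size $O(e^{-cL})$ in $H^2$ makes it satisfy the Neumann condition. Expanding the corrected function in the $\varphi_j$, and using $\sigma_1\le-c$, gives the estimates for $\sigma_0$ and $\varphi_0$.

Finally, let $\widetilde Y$ be bounded in $C^2$ and equal to $Y^\flat$ for $|x-x_0|\ge1$. By Lemma \ref{coef}(ii),
\[
\|(\lambda m_w-g_w)\widetilde Y-\widetilde Y''-(g_\tau-\lambda m_\tau)\|=(1+|\lambda|)\,o(\sqrt L).
\]
The operator $\mathcal R(\lambda)$ has norm at most $C/(1+|\lambda|)$. It maps $(\lambda m_w-g_w)\widetilde Y-\widetilde Y''$ to $\widetilde Y-\varphi_0\int m_w\widetilde Y\varphi_0$. Since $\varphi_0$ is bounded in $L^1$ and in $L^2$, \eqref{res} follows.
\end{proof}

\begin{thm}\label{shadow}
For large $L$, problem \eqref{EP} has no eigenvalue with $\RE\lambda\ge0$.
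\end{thm}

\begin{proof}
Suppose that such eigenvalues exist along a subsequence. If $N\ge2$, expand $\hat w$ in cosines of $x_2,\dots,x_N$. The coefficient $\varphi(x)$ of a nonconstant cosine satisfies $\lambda m_w\varphi=\varphi''+g_w\varphi-\kappa\varphi$ with $\kappa\ge c/L^2$. Hence
\[
0\le\RE\lambda\int m_w|\varphi|^2\le(Ce^{-cL}-cL^{-2})\|\varphi\|^2,
\]
and $\varphi=0$. So $\hat w$ depends only on $x$.

By the first equation of \eqref{EP}, $\hat w=\zeta\varphi_0+\hat\tau\,\mathcal R(\lambda)(g_\tau-\lambda m_\tau)$ with $(\zeta,\hat\tau)\ne(0,0)$. We test that equation with $\varphi_0$, and we use \eqref{res} and Lemma \ref{coef}(ii) in the second equation. This gives
\[
(\lambda-\sigma_0)\zeta=(B_0-\lambda B_1)\hat\tau,\qquad
(\lambda A_1-A_0)\zeta+L\bigl(E(\lambda)+o(1+|\lambda|)\bigr)\hat\tau=0,
\]
where, by Lemmas \ref{coef} and \ref{gap},
\begin{align*}
A_0&=\int f_w\varphi_0=b[f]+O(e^{-cL}),&A_1&=\int u_w\varphi_0=O(1),\\
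B_0&=\int g_\tau\varphi_0=bM+O(e^{-cL}),&B_1&=\int m_\tau\varphi_0=o(\sqrt L).
\end{align*}
The determinant of this system vanishes. Since $[f]=O(1)$ and $M=o(\sqrt L)$, division by $L$ yields
\[
\lambda(1+\lambda)\Bigl(\frac{E(\lambda)}{1+\lambda}+o(1)\Bigr)=-\delta+O(e^{-cL})(1+|\lambda|),\qquad\delta:=-\frac{b^2[f]M}{L}.
\]
By Propositions \ref{exI} and \ref{exII}, $cL^{-2}\le\delta=o(1)$. Lemma \ref{coef}(iii) shows first that $\lambda\to0$, and then that
\[
\lambda=-\delta\Bigl(\frac{1+\lambda}{E(\lambda)}+o(1)\Bigr)
\]
has negative real part. This is a contradiction.
\end{proof}

\subsection{Response of the front in Case I}
The next lemma describes what happens when $u$ begins to avoid a third species with density proportional to $1/(\theta_l+v)$. Given $\theta_l>0$, replace $\chi$ by
\begin{equation}\label{chis}
\chi^{l,s}(U)=\Bigl(\theta+v+\frac{s\,\theta\,\theta_l}{\theta_l+v}\Bigr)u,
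\end{equation}
keeping $L$ and $\beta$ fixed. By Theorem \ref{shadow}, zero is not an eigenvalue of \eqref{EP}. So the front continues to a smooth family $U^{l,s}=(u^{l,s},v^{l,s})$ of solutions of \eqref{front} for small $|s|$, in which $\tau$ depends on $s$.

\begin{lem}\label{resp}
For large $L$ there are numbers $\theta_k>0$, $k\in J$, such that for all $k,l\in J$,
\begin{gather}
\av{\frac{r_k}{\theta_k+v}}=0,\qquad\av{\frac{r_k}{(\theta_k+v)^2}}<0,\qquad\av{\frac{r_k}{(\theta_k+v)^2(\theta_l+v)}}<0,\label{R1}\\
\frac{d}{ds}\Big|_{s=0}\av{\frac{r_k(U^{l,s})}{\theta_k+v^{l,s}}}<0 .\label{R2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{mean}, the equation in \eqref{R1} becomes, as $L\to\infty$,
\[
\frac{\theta_k}{\theta_k+v_+}=\frac{\ell_-^\infty|r_k(U_-)|}{\ell_+^\infty\,r_k(U_+)} .
\]
By \eqref{bal}, the right-hand side is $O(\theta)$ as $\theta\to0$. So this equation has a simple positive root, and the root persists for large $L$. Put $h=r_k/(\theta_k+v)$. For any smooth strictly decreasing function $\omega(v)$,
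\[
\av{h\omega}=\ell_+h_+\bigl(\omega(v_+)-\omega(0)\bigr)+o(1)<0 .
\]
This proves \eqref{R1}.

Let a dot denote $d/ds$ at $s=0$, and regard $g,f,h$ as functions of $(w,\tau,s)$. Then
\[
\dot w''+g_w\dot w+g_\tau\dot\tau+g_s=0,\qquad\av{f_w\dot w+f_\tau\dot\tau+f_s}=0 .
\]
Write $\dot w=(L/b)\,\zeta\varphi_0+\mathcal R(0)(g_\tau\dot\tau+g_s)$. The proof of \eqref{res} applies equally to $g_s$. So, up to $o(\sqrt L)(1+|\dot\tau|)$ in $L^2$, the second term is the step function with values $-\bigl((g_\tau\dot\tau+g_s)/g_w\bigr)_\pm$. These values are the derivatives $\dot w_\pm$ of the zeros of $g$. We test the first equation with $\varphi_0$ and use Lemma \ref{gap}. Up to errors $o(1+|\dot\tau|+|\zeta|)$, we obtain
\begin{equation}\label{lim}
\begin{gathered}
M\dot\tau+\int_{w_-}^{w_+}g_s\,dw=0,\qquad\zeta[f]+\ell_-\dot f_-+\ell_+\dot f_+=0,\\
\frac{d}{ds}\av h=\zeta[h]+\ell_-\dot h_-+\ell_+\dot h_+ .
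\end{gathered}
\end{equation}
Since $M$ and $[f]$ have nonzero limits, $\dot\tau$ and $\zeta$ converge as $L\to\infty$, and the limits satisfy \eqref{lim} exactly. In this limit also $\ell_-f_-+\ell_+f_+=\ell_-h_-+\ell_+h_+=0$. Eliminating $\zeta$, we get
\begin{equation}\label{log}
\lim_{L\to\infty}\frac{1}{\ell_+h_+}\frac{d}{ds}\av h=\frac{\dot h_+}{h_+}-\frac{\dot f_+}{f_+}+\frac{\dot f_-}{f_-}-\frac{\dot h_-}{h_-}.
\end{equation}

We evaluate the right-hand side as $\theta\to0$. By \eqref{chis}, $|q_s|\le\tau\theta/(\theta+v)$. So $\int g_s\,dw\to0$ by \eqref{Ms}, and $\dot\tau\to0$ by \eqref{MI}. Hence $\dot U_+\to0$, while $h_+$ and $f_+$ have positive limits. On the other plateau, $v_-=0$ and $u_-=\tau/(\theta(1+s))$. So $u_-\to\infty$ and $\dot u_-/u_-\to-1$. Since $f_-=a_1u_-(1-u_-)$ and $h_-=a_k(1-c_{k1}u_-)/\theta_k$, we obtain
\[
\frac{\dot f_-}{f_-}\to-2,\qquad\frac{\dot h_-}{h_-}\to-1 .
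\]
Thus \eqref{log} tends to $-1$. This proves \eqref{R2} for $\theta$ small and then $L$ large.
\end{proof}

\section{Existence and stability of coexistence states for $n$ species}

From now on we fix one front, with $L$ so large that the results of Sections 3 and 4 hold.

\subsection{From the shadow system to large cross-diffusion}

\begin{prop}\label{finite}
For large $\Lambda$, system \eqref{pair} has a stable positive steady state $U^*=(u^*,v^*)$, which tends to the front in $C^2[0,L]$ as $\Lambda\to\infty$. It satisfies \eqref{edge}, and it satisfies \eqref{R1} with slightly changed numbers $\theta_k$. Let $\mathcal A$ be the linearization of \eqref{pair} at $U^*$. Then for $k,l\in J$, the derivative of $U\mapsto\av{r_k(U)/(\theta_k+v)}$ at $U^*$ in the direction
\begin{equation}\label{dir}
-\mathcal A^{-1}\Bigl(\Bigl(\frac{u^*}{\theta_l+v^*}\Bigr)'',\,0\Bigr)
\end{equation}
is negative.
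\end{prop}

\begin{proof}
Put $\varepsilon=1/\Lambda$. The steady states $U(x)$ of \eqref{pair} are the solutions of the Neumann problem
\begin{equation}\label{IFT}
\bigl(\chi(U)+\varepsilon P_1(U)\bigr)''+\varepsilon f+(1-\varepsilon)\av f=0,\qquad w(U)''+g=0,
\end{equation}
because integration of the first equation gives $\av f=0$. For $\varepsilon=0$ this is \eqref{front}. Its linearization at the front, from $C^2$ to $C^0$, is Fredholm of index zero, and is injective by Theorem \ref{shadow}. The implicit function theorem gives $U^*$. The strict inequalities in \eqref{edge} and \eqref{R1} persist, and so does the simple root $\theta_k$.

With $\chi^{l,s}$ in place of $\chi$, the solution of \eqref{IFT} is smooth in $(\varepsilon,s,\theta_l)$. So \eqref{R2} persists for small $\varepsilon>0$. The $s$-derivative of this solution at $s=0$ is $\Lambda\theta\theta_l$ times \eqref{dir}, which proves the last assertion.

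It remains to prove stability. Suppose that $\mathcal Ay=\lambda y$ with $\RE\lambda\ge0$ and $\|y\|_{L^2(\Omega)}=1$, for a sequence $\Lambda\to\infty$. Put $Q=\nabla\chi\cdot y$, where all coefficients are evaluated at $U^*$. For every $z\in H^1(\Omega)^2$,
\begin{equation}\label{weak}
\int_\Omega\nabla(DP\,y+\Lambda Qe):\nabla z+\int_\Omega(\lambda y-DF\,y)\cdot z=0 .
\end{equation}
Consider the symmetric positive definite matrix
\[
H=\frac{\nabla\chi\otimes\nabla\chi}{e\cdot\nabla\chi}+e^\perp\otimes e^\perp,\qquad\mbox{which satisfies }He=\nabla\chi .
\]
If $\xi\in\mathbb R^2\setminus\{0\}$ and $\nabla\chi\cdot\xi=0$, then $H\xi\cdot DP\,\xi=(\nabla m\cdot\xi)(\nabla w\cdot\xi)>0$. By compactness there are $c$ and $\Lambda_0$, independent of $\Lambda$, such that
\[
\RE(H\bar\xi\cdot DP\,\xi)+\Lambda_0|\nabla\chi\cdot\xi|^2\ge c|\xi|^2\qquad\mbox{for all }\xi\in\mathbb C^2 .
\]
Take $z=H\bar y$ in \eqref{weak}, and note that $e\cdot z=\bar Q$. The coefficients are bounded in $C^1$, so the real and imaginary parts give
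\[
c\RE\lambda+c\|\nabla y\|_{L^2}^2+(\Lambda-2\Lambda_0)\|\nabla Q\|_{L^2}^2\le C,\qquad|\operatorname{Im}\lambda|\le C\|y\|_{H^1}^2 .
\]
Along a subsequence, $\lambda$ converges, $y$ converges weakly in $H^1$ to a nonzero limit, and $Q$ converges to a constant $\hat\tau$.

Now take $z=\varphi e^\perp$ with $\varphi\in H^1(\Omega)$, and also $z=(1,0)$. For these test functions the term with $\Lambda$ in \eqref{weak} vanishes. In the limit we obtain a nontrivial solution $(\hat w,\hat\tau)$ of \eqref{EP} with $\RE\lambda\ge0$, where $\hat w=e^\perp\cdot DP\,y$. This contradicts Theorem \ref{shadow}.
\end{proof}

For $n=2$ this proves Theorem \ref{main}. From now on $n\ge3$, and $\Lambda$ is fixed.

\subsection{Choice of the remaining coefficients}
For $k\ge3$ we set $\alpha_{k1}=\alpha_{2k}=0$ and write
\[
r_k^*=r_k(U^*),\qquad p_k^*=d_k+\alpha_{k2}v^* .
\]
We first choose $d_k$ and $\alpha_{k2}$ so that the Neumann problems
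\begin{equation}\label{neutral}
(p_k^*\rho_k)''+r_k^*\rho_k=0,\qquad p_k^*\psi_k''+r_k^*\psi_k=0
\end{equation}
have positive solutions $\rho_k$ and $\psi_k$.

For $k\notin J$, put $\alpha_{k2}=0$. The principal eigenvalue of $d_k\partial_x^2+r_k^*$ tends to $\max r_k^*$ as $d_k\to0$, and to $\av{r_k^*}$ as $d_k\to\infty$. By \eqref{edge} it vanishes for some $d_k$. Let $\rho_k=\psi_k$ be the positive eigenfunction. It is not constant, so
\begin{equation}\label{signK}
\av{\rho_k\psi_k''}=-\av{\rho_k'^2}<0,\qquad\av{\rho_k^2\psi_k''}=-2\av{\rho_k\rho_k'^2}<0 .
\end{equation}

For $k\in J$, consider the Neumann problem
\[
\widetilde\psi''+\frac{r_k^*\,(1+\widetilde\psi/\Gamma)}{\vartheta+v^*}=0,\qquad\langle\widetilde\psi\rangle=0,
\]
for the unknowns $(\widetilde\psi,\vartheta)$. By the first two relations in \eqref{R1}, for $1/\Gamma=0$ it has a nondegenerate solution with $\vartheta=\theta_k$. So it has a nearby solution $(\widetilde\psi_k,\vartheta_k)$ for large $\Gamma$. Put
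\[
d_k=\Gamma\vartheta_k,\qquad\alpha_{k2}=\Gamma,\qquad\psi_k=1+\frac{\widetilde\psi_k}{\Gamma},\qquad\rho_k=\frac{\psi_k}{\vartheta_k+v^*}.
\]
Then \eqref{neutral} holds and $\Gamma\psi_k''=-r_k^*\rho_k$. As $\Gamma\to\infty$, we have $\psi_k\to1$ and $\rho_k\to1/(\theta_k+v^*)$ in $C^2$. So \eqref{R1} gives, for large $\Gamma$,
\begin{equation}\label{signJ}
\av{\rho_k\psi_k''}>0,\qquad\av{\rho_k\rho_l\psi_k''}>0\qquad(k,l\in J).
\end{equation}

The coefficients $\alpha_{1l}$ and $\alpha_{kl}$ with $k,l\ge3$ are still free. For any choice of them, $\bu^*=(U^*,0,\dots,0)$ is a steady state of \eqref{SKT}. Its linearization $\mathcal L$ is block triangular, with diagonal blocks $\mathcal A$ and $\Delta(p_k^*\,\cdot\,)+r_k^*$ for $k\ge3$. Each of the latter is self-adjoint for the weight $p_k^*$, and has zero as its simple largest eigenvalue. Hence zero is an eigenvalue of $\mathcal L$ of algebraic multiplicity $n-2$, and all other eigenvalues have negative real part. The kernel is spanned by
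\[
\Phi_l=(y^l,0,\dots,\rho_l,\dots,0),\qquad l=3,\dots,n,
\]
where $\rho_l$ stands in the $l$-th place and
\begin{equation}\label{yl}
y^l=\mathcal A^{-1}\bigl(a_1c_{1l}u^*\rho_l,\,a_2c_{2l}v^*\rho_l\bigr)+\alpha_{1l}\,\hat y^l,\qquad
\hat y^l=-\mathcal A^{-1}\bigl((u^*\rho_l)'',0\bigr).
\end{equation}
The spectral projection onto the kernel is $y\mapsto\sum z_k(y)\Phi_k$, where
\[
z_k(y)=\frac{1}{n_k|\Omega|}\int_\Omega\psi_ky_k,\qquad n_k=\av{\rho_k\psi_k}.
\]

Define the \emph{interaction matrix} $(G_{kl})_{k,l\ge3}$ by
\begin{equation}\label{G}
\begin{split}
n_kG_{kl}={}&\av{\rho_k\psi_k''\,(\alpha_{kl}\rho_l+\alpha_{k2}y_2^l)}\\
&-a_k\av{\rho_k\psi_k\,(c_{kl}\rho_l+c_{k1}y_1^l+c_{k2}y_2^l)} .
\end{split}
\end{equation}

\begin{lem}\label{matrix}
Let $\Gamma$ be large. By a choice of $\alpha_{1l}\ge0$ and $\alpha_{kl}\ge0$ $(k,l\ge3)$, each of the following can be achieved.

{\rm(i)} The block $(G_{kl})_{k,l\in J}$ is any prescribed real matrix.

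{\rm(ii)} The matrix $G+G^T$ is negative definite, and $\alpha_{kk}=0$ for all $k\in J$.
\end{lem}

\begin{proof}
By \eqref{yl} and \eqref{G},
\[
G_{kl}=G_{kl}^0+\alpha_{1l}W_{kl}+\alpha_{kl}X_{kl},
\]
where $G^0$, $W$ and $X$ do not depend on the free coefficients, and $n_kX_{kl}=\av{\rho_k\rho_l\psi_k''}$. Let $k,l\in J$. Then $X_{kl}>0$ by \eqref{signJ}, and
\[
n_kW_{kl}=-\av{\rho_k^2r_k^*\hat y_2^l+a_k\rho_k\psi_k(c_{k1}\hat y_1^l+c_{k2}\hat y_2^l)} .
\]
As $\Gamma\to\infty$, this tends to the directional derivative in Proposition \ref{finite}. So $W_{kl}<0$ for large $\Gamma$.

For (i), first take each $\alpha_{1l}$, $l\in J$, so large that $G_{kl}^0+\alpha_{1l}W_{kl}$ lies below the prescribed entry for every $k\in J$. Then choose $\alpha_{kl}>0$ to make up the difference.

For (ii), take each $\alpha_{1l}$, $l\in J$, so large that these numbers are negative. Choose $\alpha_{kl}$ for distinct $k,l\in J$ so that $G_{kl}=0$, and put $\alpha_{kk}=0$ for $k\in J$. The $J$-block is then diagonal and negative. Set all other free coefficients to zero, except $\alpha_{kk}$ for $k\notin J$. Such an $\alpha_{kk}$ enters only $G_{kk}$, and $X_{kk}<0$ by \eqref{signK}. So $G+G^T$ is negative definite when these $\alpha_{kk}$ are large.
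\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{dyn}}
Given $\mu\in\mathbb R^{n-2}$ and a small $\eta$, replace $d_k$ by
\[
d_k+\eta\,\frac{\mu_kn_k}{\av{\rho_k\psi_k''}}\qquad(k\ge3).
\]
The denominator is nonzero by \eqref{signK} and \eqref{signJ}. For $\bu=\bu^*+y$, system \eqref{SKT} takes the form
\begin{equation}\label{abs}
y_t=\mathcal Ly+\eta\mathcal By+\mathcal Q(y),
\end{equation}
where $\mathcal B$ is linear and $\mathcal Q$ is homogeneous quadratic, both bounded from $X$ to $L^p(\Omega)^n$. By \eqref{neutral},
\[
\int_\Omega\psi_k\bigl(\Delta[p_ku_k]+u_kr_k\bigr)=\int_\Omega u_k\bigl((p_k(\bu)-p_k^*)\psi_k''+(r_k(\bu)-r_k^*)\psi_k\bigr).
\]
Write $\Phi Z=\sum Z_l\Phi_l$. Comparing this identity with \eqref{G}, we find
\begin{equation}\label{V}
z_k\bigl(\mathcal B\Phi Z+\mathcal Q(\Phi Z)\bigr)=Z_k\Bigl(\mu_k+\sum_lG_{kl}Z_l\Bigr)=:V_k(Z).
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
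Choose the coefficients as in Lemma \ref{matrix}(ii). Put $Z^0=(1,\dots,1)$ and $\mu=-GZ^0$. Then $V(Z^0)=0$, and all eigenvalues of $DV(Z^0)=G$ have negative real part.

We seek a steady state $y=\eta(\Phi Z+\eta\widetilde y)$ of \eqref{abs} with $z_k(\widetilde y)=0$ for all $k$. After division by $\eta^2$, the equation is
\[
\mathcal L\widetilde y+\mathcal B(\Phi Z+\eta\widetilde y)+\mathcal Q(\Phi Z+\eta\widetilde y)=0 .
\]
At $\eta=0$ its projection onto the kernel is $V(Z)=0$. The complementary part determines $\widetilde y$, because $\mathcal L$ is invertible there. At the solution with $Z=Z^0$, the derivative with respect to $(Z,\widetilde y)$ is block triangular and invertible. The implicit function theorem gives a steady state with
\[
(u_1,u_2)=U^*+O(\eta),\qquad u_k=\eta\rho_k+O(\eta^2)\quad(k\ge3),
\]
uniformly on $\overline\Omega$. For small $\eta>0$ it is positive and nonconstant.

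Its linearization, as an operator from $X$ to $L^p(\Omega)^n$, is
\[
\mathcal L+\eta\bigl(\mathcal B+D\mathcal Q(\Phi Z^0)\bigr)+O(\eta^2).
\]
Since $\mathcal L$ is sectorial, all its eigenvalues have negative real part, except possibly the $n-2$ that tend to zero. Zero is a semisimple eigenvalue of $\mathcal L$. So these $n-2$ eigenvalues, divided by $\eta$, converge to the eigenvalues of the first-order term projected onto the kernel \cite[Chapters II and VII]{Kato}. By \eqref{V}, the projected matrix is $DV(Z^0)=G$. Hence the steady state is stable for small $\eta>0$.

Stable coexistence states persist under small changes of the coefficients, which gives the open set in the theorem. If some $j$ satisfies $c_{ij}<1$ for all $i\ne j$, label it $2$. Then we are in Case I, and $J=\{3,\dots,n\}$ for small $\tau$. By \eqref{data} and Lemma \ref{matrix}(ii), no self-diffusion has been used.
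\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{dyn}}]
We are again in Case I with $J=\{3,\dots,n\}$. By Lemma \ref{matrix}(i), we can make the interaction matrix equal to the given $G$.

The quasilinear equation \eqref{abs} is smooth, $\mathcal L$ is sectorial, and the spectrum of $\mathcal L$ apart from zero lies in the open left half-plane. The center manifold theorem with parameters (\cite{Si}; see also \cite[Chapter 2]{HI}) therefore gives a $C^3$ map $\Psi(z,\eta)$, defined near the origin, with the following properties:
\[
z_k(\Psi)=0,\qquad\Psi(0,0)=0,\qquad D_z\Psi(0,0)=0,
\]
and for each small $\eta$ the graph $y=\Phi z+\Psi(z,\eta)$ is locally invariant, is locally exponentially attracting, and contains all small equilibria.

Since $y=0$ is an equilibrium for every $\eta$, we have $\Psi(0,\eta)=0$. Therefore $\Psi(\eta Z,\eta)=O(\eta^2)$ in $C^1(\{|Z|\le R\};X)$. Put $z=\eta Z$ and apply $z_k$ to \eqref{abs}. Since $z_k(\mathcal Ly)=0$, formula \eqref{V} gives
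\[
\eta\,\frac{dZ_k}{dt}=\eta^2V_k(Z)+O(\eta^3)\qquad\mbox{in }C^1(\{|Z|\le R\}),
\]
which is \eqref{LV}.
\end{proof}

\end{document}
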